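\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sin}{S_{\mathrm{in}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Any Number of Species Can Coexist\\ on One Periodically Supplied Nutrient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Species that compete for one nutrient in a constant environment exclude each other, whereas periodic operation can let two of them coexist. How many can coexist under the standard Monod kinetics has remained open, both in serial transfer culture and in the periodic chemostat. We show that there is no bound. For serial transfer, with any dilution factor and small, distinct half-saturation constants, the culture always converges, and every composition is the global limit for suitable maximal growth rates. For the chemostat, we fix any forcing in an open dense class that contains all sinusoidal variations of the dilution rate or of the input concentration. For every $n$, an open set of $n$-species communities then has a positive periodic solution that attracts all positive initial states.
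\end{abstract}

\section{Introduction and setting.}

A constantly operated chemostat with one limiting nutrient supports a single Monod species, apart from ties \cite{HHW}. Hutchinson \cite{Hut} proposed that environmental fluctuations explain why natural communities are so much richer. We study the capacity of this mechanism in its two classical models: how many species can coexist when the nutrient is their only link and only the operation of the culture varies in time?

\paragraph{Formal setting.}
A species is described by its \emph{trait} $\tau=(a,m)\in(0,\infty)^2$. At nutrient concentration $S$ it grows at the Monod rate
\[
 \mu_\tau(S)=\frac{mS}{a+S}.
\]
A \emph{community} is a list of traits $\tau_i=(a_i,m_i)$, and we write $\mu_i=\mu_{\tau_i}$. The abundances $x_i$ are measured in nutrient units, which scales out constant yields.

In \emph{serial transfer} \cite{SL}, each batch follows
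\begin{equation}\label{ST}\tag{ST}
 \dot S=-\sum_i\mu_i(S)x_i,\qquad \dot x_i=\mu_i(S)x_i
\end{equation}
until the nutrient is exhausted, that is, as $t\to\infty$. The next batch starts from the final abundances multiplied by a dilution factor $\rho\in(0,1)$, and from a fixed nutrient concentration. We choose units so that this concentration is $1-\rho$.

The \emph{periodic chemostat} is
\begin{equation}\label{CH}\tag{CH}
 \dot S=D(t)\big(\Sin(t)-S\big)-\sum_i\mu_i(S)x_i,\qquad
 \dot x_i=\big(\mu_i(S)-D(t)\big)x_i ,
\end{equation}
where the dilution rate $D$ and the input concentration $\Sin$ are positive, $C^1$ and $T$-periodic. We call $(D,\Sin)$ the \emph{forcing}.

\begin{definition}[Global coexistence]
A community \emph{coexists globally} if there is a periodic regime in which all species are present, and every solution with $S\ge0$ and all $x_i>0$ initially converges to it. For \eqref{ST}, a periodic regime is a batch that repeats identically.
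\end{definition}

Some condition on the forcing is needed to exclude constant operation. Let $z>0$ be the $T$-periodic solution of $\dot z=D(\Sin-z)$, write $\avg$ for the average over $[0,T]$, and set
\[
 r=\frac{D\Sin}{z}=D+\frac{\dot z}{z},\qquad \bar r=\avg r=\avg D,\qquad H(t)=\int_0^t(\bar r-r).
\]
The periodic function $H$ describes the logarithm of the share of total nutrient held by a population that grows at the constant rate $\bar r$.

\begin{definition}[Nondegenerate forcing]\label{def:nd}
The forcing is \emph{nondegenerate} if $H$ attains its maximum at a single point $t_0\in\R/T\mathbb Z$, and $\ddot H(t_0)<0$.
\end{definition}

\paragraph{Summary of contributions.}
We prove that the number of coexisting species is unbounded in both models.
\begin{enumerate}
\item Section~\ref{sec:st} treats serial transfer. When the half-saturation constants are small, one batch is exactly an exponential-weights step for a strongly monotone variational inequality. This gives global convergence, and shows that every composition can occur as the limit (Theorem~\ref{thm:st}). It answers the question of Smith \cite{Smith11} on how many strains can coexist.
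\item Section~\ref{sec:ch} treats the chemostat. Each nondegenerate forcing supports, for every $n$, an open set of globally coexisting $n$-species communities (Theorem~\ref{thm:ch}). The forcing is fixed before $n$, and coexistence survives small aperiodic perturbations of it.
\end{enumerate}

\begin{remark}[Scope of nondegeneracy]
Functions with a unique, nondegenerate maximum are open and dense in $C^2(\R/T\mathbb Z)$. Since $\Sin=z+\dot z/D$, every small $C^2$ perturbation of $H$, up to a constant, comes from a small $C^1$ perturbation of $\Sin$. If $\Sin$ is constant, then $r=D$ and it also comes from a perturbation of $D$. Nondegeneracy is therefore open and dense, whether one varies $D$, $\Sin$ or both. It holds whenever one of them is constant and the other is a nonconstant sinusoid, of any period and however small its amplitude.
\end{remark}

\subsection{Related work.}
Stewart and Levin \cite{SL} found that two species can coexist in serial transfer. Smith \cite{Smith11} analyzed a version of the model that also allows lag phases. He asked how many strains can coexist and reported simulations suggesting more than two. Manhart and Shakhnovich \cite{MS} obtained large communities in a different batch model, through trade-offs between growth, lag and yield. Our result needs no lag.

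For the periodic chemostat, two-species coexistence was studied by Hsu \cite{Hsu80}, Smith \cite{Smith81}, Hale and Somolinos \cite{HS}, and Butler, Hsu and Waltman \cite{BHW}; see \cite[Chapter~7]{SW}. The global theory rests on the monotonicity of planar competitive systems, which is lost with more species. Lenas and Pavlou \cite{LP} found three coexisting species numerically. Wolkowicz and Zhao \cite{WZ} gave sufficient conditions for the persistence of $n$ species. Armstrong and McGehee \cite{AM} obtained arbitrarily many species on one resource by giving each its own growing season, so that the growth laws depend on time. Levins \cite{Lev} argued that the statistical moments of a fluctuating resource can act as additional resources. To our knowledge, stable coexistence of arbitrarily many Monod species had not been proved for \eqref{ST} or \eqref{CH}, even locally.

Several of our tools are familiar. Relative entropy is the standard Lyapunov function for monotone population games \cite{HoS}. Splitting a species into two nearby ones is the evolutionary branching of Geritz et al.\ \cite{GKMM}, and the resulting separation of time scales is described by Mesz\'ena et al.\ \cite{MGJM}. The use of nested principal minors to obtain stability goes back to Fisher and Fuller \cite{FF}. Our main task is to find regimes in which Monod kinetics has the required sign structure for every $n$.

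\section{Coexistence in serial transfer.}\label{sec:st}

Let $\Sigma$ be the probability simplex in $\R^n$. The \emph{composition} of the culture is $p=x/\sum_ix_i\in\Sigma$, and $p^\nu$ denotes the composition at the $\nu$-th transfer.

\begin{theorem}\label{thm:st}
Fix $\rho\in(0,1)$ and distinct $\alpha_1,\dots,\alpha_n>0$. There is $\eps_0>0$ such that the following holds for $a_i=\eps\alpha_i$ with $0<\eps<\eps_0$.
\begin{enumerate}
\item[(i)] For every $m\in(0,\infty)^n$ there is $p(m)\in\Sigma$ such that $p^\nu\to p(m)$ from every initial state with all species present.
\item[(ii)] Every $p^\star\in\Sigma$ with positive entries equals $p(m)$ for some $m$. For all maximal growth rates in a neighborhood of this $m$, the $n$ species coexist globally.
\end{enumerate}
\end{theorem}

\subsection{One batch is a strongly monotone step.}
The quantity $S+\sum_ix_i$ is conserved in a batch. The final biomass therefore satisfies $X_{\nu+1}=\rho X_\nu+1-\rho$ and tends to $1$ geometrically. Suppose first that $X_\nu=1$. The biomass at nutrient level $S$ in the next batch is then $1-S$. As $S$ decreases from $1-\rho$ to $0$, the composition solves
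\begin{equation}\label{eq:freq}
 -\frac{dp_i}{dS}=p_i\,\frac{R_i(S,p)-1}{1-S},\qquad
 R_i(S,p)=\frac{m_i/(a_i+S)}{\sum_jp_jm_j/(a_j+S)} .
\end{equation}
This equation is regular up to $S=0$ and depends only on the ratios of the $m_i$. A batch thus maps $p$ to $(p_ie^{G_i(p)})_i$, where
\begin{equation}\label{eq:G}
 G_i(p)=\int_0^{1-\rho}\frac{R_i(S,p(S))-1}{1-S}\,dS,\qquad\qquad \sum_ip_ie^{G_i(p)}=1 .
\end{equation}
The map $G$ is smooth on the closed simplex. For general $X_\nu$, the denominator $1-S$ becomes $\rho X_\nu+1-\rho-S$. For fixed traits, this changes $G$ by $O(|X_\nu-1|)$, which is summable in $\nu$.

Throughout this section $L=\eps\log(1/\eps)$, and constants may depend on $\rho$ and $\alpha$.

\begin{lemma}\label{lem:mono}
For every $M$ there are $C,\kappa>0$ such that, if $\eps$ is small enough and $\max_i|m_i-1|\le ML$, then $\|G\|_{C^1(\Sigma)}\le CL$ and
\[
 \ip{G(p)-G(q),p-q}\le-\kappa\eps\|p-q\|^2\qquad\text{for all }p,q\in\Sigma .
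\]
\end{lemma}

\begin{proof}
Put $\delta_i=m_i-1$, $\sigma=S/\eps$, and
\[
 h_p(\sigma)=\sum_j\frac{p_j}{\alpha_j+\sigma},\qquad
 \chi_i(\sigma,p)=\frac1{(\alpha_i+\sigma)h_p(\sigma)}-1
 =\frac1{h_p(\sigma)}\sum_j\frac{p_j(\alpha_j-\alpha_i)}{(\alpha_i+\sigma)(\alpha_j+\sigma)} .
\]
The last expression gives $\|\chi(\sigma,\cdot)\|_{C^2(\Sigma)}=O(w)$, where $w=1/(1+\sigma)$. Note that $\int_0^{1-\rho}w\,dS=O(L)$. Since $\sum_jp_j\chi_j=0$,
\[
 R_i-1=\frac{(1+\delta_i)(1+\chi_i)}{\sum_jp_j(1+\delta_j)(1+\chi_j)}-1
 =\chi_i+\delta_i-\ip{p,\delta}+O(L^2+Lw)\quad\text{in }C^2(\Sigma).
\]
In particular, the $C^2$ norm of the vector field in \eqref{eq:freq} has integral $O(L)$. By Gronwall's inequality, the map $p\mapsto p(S)$ is within $O(L)$ of the identity in $C^1$, uniformly in $S$. Freezing the composition in \eqref{eq:G} therefore costs $O(L^2)$ in $C^1$, and
\begin{equation}\label{eq:exp}
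 G_i(p)=\int_0^{1-\rho}\frac{\chi_i(S/\eps,p)}{1-S}\,dS+\log(1/\rho)\big(\delta_i-\ip{p,\delta}\big)+O(L^2)
 \quad\text{in }C^1(\Sigma).
\end{equation}
This proves the first claim.

For the second, we have at every $\sigma$
\[
 \ip{\chi(\sigma,p)-\chi(\sigma,q),p-q}=(h_p-h_q)\Big(\frac1{h_p}-\frac1{h_q}\Big)=-\frac{(h_p-h_q)^2}{h_ph_q}\le0 .
\]
The functions $1/(\alpha_j+\sigma)$ are linearly independent on $[0,1]$. Hence the range $S\le\eps$ alone contributes at most $-2\kappa\eps\|p-q\|^2$, for some $\kappa>0$. The second term of \eqref{eq:exp} contributes nothing, because the entries of $p-q$ sum to zero. The remainder contributes $O(L^2)\|p-q\|^2$, and $L^2=o(\eps)$.
\end{proof}

\subsection{Monotonicity implies convergence.}
Under the assumptions of Lemma~\ref{lem:mono}, there is exactly one $p^\star\in\Sigma$ with
\begin{equation}\label{VI}\tag{VI}
 \ip{G(p^\star),p-p^\star}\le0\qquad\text{for all }p\in\Sigma .
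\end{equation}
Existence follows from Brouwer's theorem, applied to the Euclidean projection of $p+G(p)$ onto $\Sigma$. Uniqueness follows from the lemma.

\begin{lemma}\label{lem:conv}
Under the assumptions of Lemma~\ref{lem:mono}, and for $\eps$ small enough, let $p^\nu\in\Sigma$ have positive entries and satisfy $\log p^{\nu+1}-\log p^\nu=G(p^\nu)+\eta_\nu$ with $\sum_\nu\|\eta_\nu\|<\infty$. Then $p^\nu\to p^\star$.
\end{lemma}

\begin{proof}
By \eqref{VI}, the entries of $G(p^\star)$ are maximal on the support of $p^\star$. By the normalization in \eqref{eq:G}, this maximum is zero. Hence, for every $p\in\Sigma$,
\[
 \ip{p^\star-p,G(p)}\ge\kappa\eps\|p-p^\star\|^2+\sum_ip_i|G_i(p^\star)| .
\]
We may assume $|G_i|\le1/2$. The same normalization and $e^x\le1+x+x^2$ give
\[
 -\ip{p,G(p)}\le\sum_ip_iG_i(p)^2\le\sum_ip_i|G_i(p^\star)|+2C^2L^2\|p-p^\star\|^2 .
\]
For small $\eps$, these inequalities yield $\ip{p^\star,G(p)}\ge\frac{\kappa\eps}2\|p-p^\star\|^2$. The relative entropy $E_\nu=\sum_ip_i^\star\log(p_i^\star/p_i^\nu)\ge0$ therefore satisfies
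\[
 E_{\nu+1}\le E_\nu-\frac{\kappa\eps}2\|p^\nu-p^\star\|^2+\|\eta_\nu\| .
\]
Summing over $\nu$ gives $\sum_\nu\|p^\nu-p^\star\|^2<\infty$.
\end{proof}

Species outside the window of Lemma~\ref{lem:mono} are too slow to survive. The next lemma is proved in Appendix~\ref{app:st}.

\begin{lemma}\label{lem:slow}
There is $M_0$, depending only on $\rho$ and $\alpha$, such that for small $\eps$ the following holds. If $m_j=\max_km_k=1$ and $m_i<1-M_0L$, then $G_i-G_j<0$ on $\Sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
(i) Normalize $\max_km_k=1$ and let $F=\{i:m_i\ge1-M_0L\}$. By Lemma~\ref{lem:slow}, compactness of $\Sigma$ and $X_\nu\to1$, the frequencies outside $F$ tend to zero geometrically. The renormalized composition on $F$ then follows the batch map of the subcommunity $F$, with summable errors in the logarithms. Lemma~\ref{lem:conv} applies to that subcommunity. There are finitely many sets $F$, so $\eps_0$ does not depend on $m$.

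(ii) Let $\Pi x=x-\ip{p^\star,x}\mathbf 1$, and consider the continuous map
\[
 \delta\longmapsto\Pi\Big(\delta-\frac{G(p^\star;\mathbf 1+\delta)}{\log(1/\rho)}\Big)
 \qquad\text{on}\qquad\{\delta:\ip{p^\star,\delta}=0,\ \|\delta\|_\infty\le M_1L\},
\]
where the second argument of $G$ is $m$. By \eqref{eq:exp}, its values have maximum norm at most $C_0L+O(L^2)$, with $C_0$ independent of $M_1$ and $p^\star$. For $M_1=2C_0$ and small $\eps$, Brouwer's theorem gives a fixed point $\delta$. At $m=\mathbf 1+\delta$ the entries of $G(p^\star)$ are equal, and hence zero by \eqref{eq:G}. Thus $p^\star$ solves \eqref{VI}.

Apply Lemmas~\ref{lem:mono} and~\ref{lem:conv} with $M=2M_1$. They show that $p(m)=p^\star$ and that $p(m')$ solves \eqref{VI} for $m'$ near $m$. Strong monotonicity gives $\kappa\eps\|p(m')-p^\star\|\le\|G(p^\star;m')\|$, which tends to zero as $m'\to m$. So $p(m')$ has positive entries.
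\end{proof}

\section{Coexistence in the periodic chemostat.}\label{sec:ch}

\begin{theorem}\label{thm:ch}
Let the forcing be nondegenerate and let $n\ge1$. There is a nonempty open set of $n$-species communities for which \eqref{CH} has an exponentially stable $T$-periodic solution with all $x_i>0$, attracting every solution with $S(0)\ge0$ and all $x_i(0)>0$.

Moreover, fix such a community and replace $D$ and $\Sin$ by continuous functions, not necessarily periodic, within a small uniform distance $\delta>0$. Then every such solution eventually stays within $O(\delta)$ of the periodic one.
\end{theorem}

\paragraph{Why a different argument is needed.}
In Section~\ref{sec:st}, almost all growth takes place at saturating concentrations, so selection within a batch is weak. A chemostat keeps supplying nutrient when it is scarce, and selection need not be weak. We therefore build the community by induction:
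\begin{enumerate}
\item Section~\ref{sec:robust} defines a form of global attraction that survives perturbations.
\item Section~\ref{sec:split} shows that it is preserved when one species is split in two, under a sign condition.
\item Section~\ref{sec:seed} provides one species near which all the sign conditions hold.
\end{enumerate}

\subsection{Robust communities.}\label{sec:robust}
The total $Z=S+\sum_ix_i$ solves $\dot Z=D(\Sin-Z)$, so $Z-z\to0$. The shares $y_i=x_i/Z$ and their sum $Y$ satisfy
\begin{equation}\label{eq:full}
 \dot y_i=y_i\Big(\mu_i\big(Z(1-Y)\big)-\frac{D\Sin}{Z}\Big).
\end{equation}
Setting $Z=z$ gives the reduced system
\begin{equation}\label{eq:red}
 \dot y_i=y_i\big(\mu_i(S)-r(t)\big),\qquad S=z(t)(1-Y).
\end{equation}
For $k$ species, let $\Delta_k=\{y\in(0,\infty)^k:Y\le1\}$. Both $\Delta_k$ and its closure are forward invariant, and $Y(t)<1$ for $t>0$. For the solution started at $y$ and any trait $\tau$, define
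\[
 g(\tau;y)=\int_0^T\big(\mu_\tau(S(t))-r(t)\big)\,dt .
\]
The period map is $\Phi(y)_i=y_ie^{g(\tau_i;y)}$. The function $g$ is smooth in $\tau$, in the traits of the community, and in $y$ on a neighborhood of the compact set $\overline{\Delta_k}$. Species with equal traits can be merged without changing it.

Let $d(y,y')=\max_i|\log y_i-\log y_i'|$. A \emph{$\delta$-orbit} is a sequence in $\Delta_k$ with $d(y^{\nu+1},\Phi(y^\nu))\le\delta$ for all $\nu$.

\begin{definition}[Robust community]
A community is \emph{robust} if $\Phi$ has a fixed point $y^\star\in\Delta_k$ whose Jacobian has spectral radius less than one, and there are $C,\delta_0>0$ such that every $\delta$-orbit with $\delta\le\delta_0$ satisfies $\limsup_\nu d(y^\nu,y^\star)\le C\delta$.
\end{definition}

The next criterion uses the standard fact that a contraction tracks its fixed point under small disturbances. A version for time-varying variational inequalities is \cite[Theorem~2.1]{HSG}.

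\begin{lemma}\label{lem:crit}
Let $B\subset\Delta_k$ be a compact convex set with nonempty interior in some smooth coordinates. Suppose that $\Phi(B)\subset B$, and that the Jacobian in these coordinates has operator norm at most $\vartheta<1$ on $B$, for some norm. If, for some $\delta_0>0$, all $\delta_0$-orbits eventually remain in $B$, then the community is robust.
\end{lemma}

\begin{proof}
Banach's theorem gives a fixed point in $B$. Along a $\delta$-orbit in $B$, the distance $e_\nu$ to this point satisfies $e_{\nu+1}\le\vartheta e_\nu+C\delta$. Hence $\limsup e_\nu\le C\delta/(1-\vartheta)$.
\end{proof}

\begin{lemma}\label{lem:robust}
(a) Robust communities of $k$ species form an open set. (b) They satisfy the conclusions of Theorem~\ref{thm:ch}. (c) A single species with $\avg\mu_\tau(z)>\bar r$ is robust.
\end{lemma}

\begin{proof}
(a) In logarithmic coordinates, choose a norm and a closed ball $B$ around $y^\star$ on which the Jacobian has norm less than one. For nearby traits, the period map $\tilde\Phi$ is $C^1$-close to $\Phi$ on $B$, so it contracts $B$ into itself. It is also uniformly close to $\Phi$ in the metric $d$ on all of $\Delta_k$, because $g$ is continuous up to the boundary. For small $\delta$, the $\delta$-orbits of $\tilde\Phi$ are thus approximate orbits of $\Phi$ and eventually remain in $B$. Apply Lemma~\ref{lem:crit}.

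(b) The period map in the variables $(y,Z)$ is triangular, and its $Z$-component contracts by $e^{-\bar rT}$. This gives exponential stability. If the forcing is perturbed by $\delta$, then $\limsup|Z-z|=O(\delta)$. By \eqref{eq:full} and Gronwall's inequality, the samples $y(\nu T)$ eventually form an $O(\delta)$-orbit, which proves the perturbation bound. Without perturbation they eventually form a $\delta$-orbit for every $\delta>0$, so they converge to $y^\star$.

(c) In the variable $u=\log Y$, the period map $u\mapsto u+g$ has derivative $\exp(-\int_0^T\mu_\tau'(S)zY\,dt)\in(0,1)$. Thus $g$ is strictly decreasing in $Y$. It is positive at $Y=0$ and negative at $Y=1$, so there is a unique fixed point $u^\star$. One step decreases $|u-u^\star|$ by $|g|$, which is bounded below outside any neighborhood of $u^\star$. Lemma~\ref{lem:crit} applies to a small interval centered at $u^\star$.
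\end{proof}

\subsection{Splitting a species.}\label{sec:split}
Fix a community and a state $y^\star$, with nutrient trajectory $S(t)$. For each $a>0$ there is exactly one \emph{neutral} trait, meaning one with $g(\,\cdot\,;y^\star)=0$:
\[
 \tau(a)=(a,\hat m(a)),\qquad \hat m(a)=\frac{\bar r}{\avg\big(S/(a+S)\big)} .
\]
Let $y^\star\oplus\eta\,\tau(b)$ denote the state obtained by adding a share $\eta$ of trait $\tau(b)$. The \emph{competition kernel} is
\[
 K(a,b)=-\frac{\partial}{\partial\eta}\,g\big(\tau(a);\,y^\star\oplus\eta\,\tau(b)\big)\Big|_{\eta=0}.
\]
It is jointly smooth in $a$, $b$, the traits of the community and $y^\star\in\overline{\Delta_k}$.

Now let the community be robust, with fixed point $y^\star$. Then $\tau_i=\tau(a_i)$ for all $i$. Write $\mathbf K=(K(a_i,a_j))_{i,j\le k}$ and $\mathbf Y=\diag(y^\star)$. The Jacobian of $\Phi$ in logarithmic coordinates is $J=I-\mathbf K\mathbf Y$. Its spectral radius is less than one, so $\mathbf K$ is invertible. Define
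\[
 \mathbf k_a=\big(\partial_aK(a_k,a_j)\big)_j,\qquad
 \mathbf k_b=\big(\partial_bK(a_i,a_k)\big)_i,\qquad
 \Gamma=\partial_a\partial_bK(a_k,a_k)-\mathbf k_a^{\top}\mathbf K^{-1}\mathbf k_b .
\]

\begin{proposition}\label{prop:split}
If $\Gamma>0$, there is $\beta$ such that, for all small $h>0$, adding the trait
\[
 \tau_{k+1}=\big(a_k+h,\ \hat m(a_k+h)+\beta h^2\big)
\]
gives a robust community. The total share at its fixed point is $\sum_iy_i^\star+O(h)$.
\end{proposition}

\begin{proof}
Put $\gamma=y_k^\star\Gamma$, and choose $\beta$ so that $\beta\int_0^TS/(a_k+S)\,dt=\gamma/2$. We use the coordinates
\[
 \log(y_1,\dots,y_{k-1},y_k+y_{k+1})=\log y^\star+h\xi,\qquad
 q=\frac{y_{k+1}}{y_k+y_{k+1}},\qquad \theta=\log\frac q{1-q},
\]
and mark images under the new period map with a plus sign.

\emph{Expansion of the period map.}
Let $\mathcal G(a;\xi,q,h)$ be the value of $g(\tau(a);\cdot)$ in the new community, with $\tau(\cdot)$ the old neutral curve. It is smooth for $q\in[0,1]$ and vanishes identically at $h=0$. We claim that
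\begin{equation}\label{eq:first}
 \partial_h\mathcal G\big|_{h=0}=-\sum_jK(a,a_j)y_j^\star\xi_j-y_k^\star q\,\partial_bK(a,a_k).
\end{equation}
The first term follows from the definition of $K$. For the second, take $\xi=0$ and differentiate the equations for $(y_1,\dots,y_{k-1},y_k+y_{k+1})$ at $h=0$. The homogeneous part does not depend on $q$, and the source term is proportional to $q$. So $\partial_h\mathcal G|_{h=0}$ is linear in $q$, with slope $\partial_h\partial_q\mathcal G$ at $q=h=0$. At $q=0$ we have
\[
 \partial_q\mathcal G=-y_k^\star\big(K(a,a_k+h)-K(a,a_k)\big)+O(h^2),
\]
and \eqref{eq:first} follows.

By the choice of $\beta$, we have $\theta^+-\theta=\mathcal G(a_k+h)-\mathcal G(a_k)+\gamma h^2/2+O(h^3)$. Taylor's theorem now gives
\begin{align*}
 \xi^+&=J\xi-y_k^\star q\,\mathbf k_b+O(h),\\
 \theta^+&=\theta+h^2\Big(\frac\gamma2-\mathbf k_a^\top\mathbf Y\xi-y_k^\star q\,\partial_a\partial_bK(a_k,a_k)+O(h)\Big).
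\end{align*}
The remainders are uniform in $C^1$ for bounded $\xi$ and $q\in[0,1]$. For frozen $q$, the leading part of the first equation has the fixed point $\bar\xi(q)=-y_k^\star q\,(\mathbf K\mathbf Y)^{-1}\mathbf k_b$. Let $\zeta=\xi-\bar\xi(q)$. Since $q^+-q=O(h^2)$ in $C^1$,
\begin{equation}\label{eq:nf}
 \zeta^+=J\zeta+O(h),\qquad
 \theta^+=\theta+h^2\Big(\gamma\big(\tfrac12-q\big)-\mathbf k_a^\top\mathbf Y\zeta+O(h)\Big),
\end{equation}
again in $C^1$.

\emph{A contracting box.}
Choose a norm with $\|J\|<1$. Let $B$ be the closed unit ball of the norm $\max(\|\zeta\|/\sqrt h,|\theta|)$. For small $h$ it lies in $\Delta_{k+1}$, because $\sum_iy_i^\star<1$. By \eqref{eq:nf}, the Jacobian at a point of $B$ sends a unit vector to a vector $(\zeta',\theta')$ with
\[
 \frac{\|\zeta'\|}{\sqrt h}\le\|J\|+O(\sqrt h),\qquad
 |\theta'|\le1-h^2\big(\gamma q(1-q)-O(\sqrt h)\big)\le1-ch^2 ,
\]
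where $c>0$. So the Jacobian has norm less than one. On $B$ we also have $\|\zeta^+\|\le\|J\|\sqrt h+O(h)\le\sqrt h$. Moreover $\theta^+=O(h^3)$ at the center, so $|\theta^+|\le1-ch^2+O(h^3)\le1$ on $B$. Hence $B$ is mapped into itself.

\emph{All $h^3$-orbits enter the box.}
Merging the last two species turns an $h^3$-orbit into an $O(h)$-orbit of the old community, uniformly on $\Delta_{k+1}$. By robustness, $\xi$ is eventually bounded by a constant independent of $h$. From then on \eqref{eq:nf} holds along the orbit, with its errors absorbed in the remainders. The first equation gives $\|\zeta\|=O(h)$ eventually. The second then reads
\[
 \theta^+-\theta=h^2\big(\gamma(\tfrac12-q)+O(h)\big).
\]
These steps have size $O(h^2)$, and they move $\theta$ towards zero by a fixed multiple of $h^2$ whenever $|\theta|\ge1/2$. So the orbit eventually remains in $B$. Lemma~\ref{lem:crit} gives robustness, with a fixed point in $B$.
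\end{proof}

\subsection{A species that can be split repeatedly.}\label{sec:seed}
All the sign conditions can be checked at a single species.

\begin{proposition}\label{prop:seed}
Let the forcing be nondegenerate and let $n\ge1$. There is a robust single species $\tau_0=(a_0,m)$ whose competition kernel $K_0$, taken at its fixed point, satisfies
\begin{equation}\label{eq:minors}
 \det\big(\partial_a^i\partial_b^jK_0(a_0,a_0)\big)_{0\le i,j<k}>0\qquad\text{for }k=1,\dots,n .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:ch}. We take $m$ slightly above $\bar r$ and then $a_0$ very small. Such a species grows at nearly full speed, except during one short famine per period. During the famine, its growth deficit sweeps an interval at nearly constant speed. The determinants \eqref{eq:minors} then reduce to those of the covariance matrix of the powers of a uniform random variable.

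\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Let $Y^\star$ be the fixed point of the species $\tau_0$. We prove by induction on $k\le n$ that, for every $\eta>0$, there is a robust community of $k$ species with distinct $a_i$, with all traits within $\eta$ of $\tau_0$, and with total share within $\eta$ of $Y^\star$. The case $k=1$ is the species $\tau_0$.

Take such a community with $k<n$. As $\eta\to0$, its kernel tends to $K_0$ with all derivatives near $(a_0,a_0)$. Indeed, the kernel is jointly smooth, $\overline{\Delta_k}$ is compact, and the kernel equals $K_0$ whenever all traits are $\tau_0$ and the total share is $Y^\star$.

Consider the matrix
\[
 \begin{pmatrix}\mathbf K&\mathbf k_b\\ \mathbf k_a^\top&\partial_a\partial_bK(a_k,a_k)\end{pmatrix}.
\]
Pass to divided differences at the nodes $a_1,\dots,a_k,a_k$ in both variables. This applies the same invertible triangular transformation to rows and columns, so it preserves the signs of the leading principal minors. As $\eta\to0$, the transformed matrix tends to $\big(\partial_a^i\partial_b^jK_0(a_0,a_0)/(i!\,j!)\big)_{0\le i,j\le k}$. By \eqref{eq:minors}, the leading minors of orders $k$ and $k+1$ of the displayed matrix are positive for small $\eta$. Their ratio is $\Gamma$. Proposition~\ref{prop:split}, with $h$ small, completes the induction.

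We obtain a robust community of $n$ species, and Lemma~\ref{lem:robust}(a,b) gives the theorem.
\end{proof}

\section{Discussion, limitations and future work.}
With one nutrient and Monod kinetics, a constant environment supports one species, while a generic periodic environment supports any number. In serial transfer this does not require the half-saturation constants to be close to each other in relative terms.

Our results do not say that large communities are likely. In Theorem~\ref{thm:st}, the maximal growth rates of coexisting species agree up to a relative error $O(\eps\log(1/\eps))$. In Theorem~\ref{thm:ch}, the traits are clustered at successively finer scales, and convergence is correspondingly slow. It would be useful to know the largest community that tolerates a given uncertainty in the parameters.

Definition~\ref{def:nd} leaves out degenerate maxima, and our smoothness assumption leaves out square waves. We do not know whether every nonconstant periodic dilution rate supports arbitrarily many species. For serial transfer, we do not know whether global convergence persists when the half-saturation constants are comparable to the initial nutrient concentration.

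\appendix

\section{Proofs for Section~\ref{sec:st}.}\label{app:st}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
All constants here depend only on $\rho$ and $\alpha$. We evaluate $R_i$ and $R_j$ along the solution of \eqref{eq:freq}, and write $w=\eps/(\eps+S)$. Since $m_i\le1=m_j$,
\[
 R_i=m_i\,\frac{a_j+S}{a_i+S}\,R_j\le(m_i+Cw)R_j .
\]
The quantity $R_j$ is within constant factors of $1/\sum_kp_km_k$. The sum $\sum_km_kx_k=(1-S)\sum_kp_km_k$ increases during the batch, and $1-S\in[\rho,1]$. Hence $R_j(S)\le CR_j(S')$ whenever $S\le S'$.

Let $W=\int_0^{1-\rho}R_j\,dS/(1-S)>0$. Averaging over $S'\ge(1-\rho)/2$ gives $R_j(S)\le CW$ for $S\le(1-\rho)/2$. For larger $S$ we have $w\le C\eps$. Therefore $\int_0^{1-\rho}wR_j\,dS/(1-S)\le CLW$. By \eqref{eq:G},
\[
 G_i-G_j\le W(m_i-1+M_0L)<0
\]
for a suitable $M_0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:seed}.}\label{app:ch}

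We first express the kernel through the periodic solution of the single species. We then let $a_0\to0$ with $m$ fixed, and finally let $m\downarrow\bar r$. Shift time so that $t_0=0$ in Definition~\ref{def:nd}. Then $r(0)=\bar r$ and $\dot r(0)>0$.

\subsection{The famine interval.}
Choose a small $t_1>0$ with $\dot r>0$ on $[-t_1,t_1]$. For $m$ slightly above $\bar r$, let $t_+\in(0,t_1)$ solve $r(t_+)=m$, and consider
\[
 U(t)=\int_{t_+}^t(m-r)=H(t)-H(t_+)+(m-\bar r)(t-t_+).
\]
This function is negative on $(t_+,t_1]$, where $r>m$. It is negative on $[t_1,T-t_1]$ when $m-\bar r$ is small, because the maximum of $H$ is unique. On $[T-t_1,T+t_+]$ it increases strictly to $(m-\bar r)T>0$. Hence there is a unique $t_-\in(-t_1,t_+)$ with $U(T+t_-)=0$, and $U<0$ on $(t_+,T+t_-)$. Put
\[
 I=[t_-,t_+],\qquad v^\flat(t)=1-\frac{r(t)}m,\qquad V=v^\flat(t_-).
\]
On $I$, the function $v^\flat$ decreases from $V>0$ to $0$. Since $\int_I(m-r)=(m-\bar r)T$, the interval $I$ shrinks to $\{0\}$ as $m\downarrow\bar r$. Continuity of $\dot r$ then gives
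\begin{equation}\label{eq:linear}
 V\to0,\qquad v^\flat(t_+-s|I|)/V\to s\quad\text{uniformly for }s\in[0,1].
\end{equation}

\subsection{A formula for the kernel.}
Fix such an $m$. For small $a_0$, the species $(a_0,m)$ is robust by Lemma~\ref{lem:robust}(c). Let $Y$ and $S$ denote its periodic solution and $\mu$ its growth function. Define
\[
 v=\frac{a_0}{a_0+S}\in(0,1),\qquad \lambda=\mu'(S)zY=\frac m{a_0}v^2zY .
\]
Then $\mu(S)=m(1-v)$ and $\avg(1-v)=\bar r/m$. The neutral trait with half-saturation constant $a_0(1+c)$ has growth rate
\begin{equation}\label{eq:muc}
 \mu_c=m_c\,\frac{1-v}{1+cv},\qquad m_c=\frac{\bar r}{\avg\frac{1-v}{1+cv}},\qquad\text{and}\qquad
 \frac{\mu_c'(S)}{\mu'(S)}=\frac{m_c(1+c)}m\,\psi_c(v),
\end{equation}
where $\psi_c(v)=(1+cv)^{-2}$. Let
\[
 f_c(t)=\exp\int_{t_-}^t(\mu_c-\mu),\qquad
 P_c(t)=\int_t^\infty\psi_c(v(s))\,\lambda(s)\,e^{-\int_t^s\lambda}\,ds,\qquad
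 Q(c_1,c_2)=\int_0^TP_{c_1}\dot f_{c_2}\,dt .
\]
Both $f_c$ and $P_c$ are periodic. Moreover, $\dot P_c=\lambda(P_c-\psi_c(v))$ and $|P_c|\le\max_{[0,1]}|\psi_c|$.

Call a function of $(c_1,c_2)$ that is analytic near the origin \emph{good} if the matrix of its Taylor coefficients of $c_1^ic_2^j$, for $1\le i,j<n$, has positive leading principal minors.

\begin{lemma}\label{lem:Q}
If $Q$ is good, then \eqref{eq:minors} holds.
\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{lem:robust}(c), $K_0(a_0,a_0)=(1-e^{-\int_0^T\lambda})/Y(0)>0$. Take the Schur complement of this entry. It then suffices to show that
\[
 \hat K(a,b)=K_0(a,b)-\frac{K_0(a,a_0)K_0(a_0,b)}{K_0(a_0,a_0)}
\]
is good in the variables $a=a_0(1+c_1)$ and $b=a_0(1+c_2)$.

Add a share $\eta$ of trait $\tau(b)$, and change the resident's share by $-\eta K_0(a_0,b)/K_0(a_0,a_0)$. To first order, $g(\tau(a))$ changes by $-\eta\hat K(a,b)$, which is zero for the resident. Let $\eta\phi(t)$ be the first-order change in the logarithm of the resident's share. It follows that $\phi(T)=\phi(0)$.

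The newcomer's share is $\eta\,b_0Yf_{c_2}$ to first order, where $b_0=1/(Y(0)f_{c_2}(0))$. The total share thus changes by $\eta Y\omega$ with $\omega=b_0f_{c_2}+\phi$, and $S$ changes by $-\eta zY\omega$. Consequently
\[
 \dot\phi=-\lambda\omega,\qquad \dot\omega+\lambda\omega=b_0\dot f_{c_2},\qquad \omega(T)=\omega(0),\qquad
 \hat K(a,b)=\int_0^T\frac{\mu_{c_1}'(S)}{\mu'(S)}\,\lambda\omega\,dt .
\]
Integrate the identity $\frac d{dt}(P_{c_1}\omega)=b_0P_{c_1}\dot f_{c_2}-\psi_{c_1}(v)\lambda\omega$ over one period. With \eqref{eq:muc}, this gives
\[
 \hat K=\frac{m_{c_1}(1+c_1)}m\cdot Q(c_1,c_2)\cdot\frac1{Y(0)f_{c_2}(0)} .
\]
The function $Q$ vanishes on both axes. Each outer factor is analytic in one variable and positive at zero. These factors act on the coefficient matrix by a lower triangular matrix on the left and an upper triangular matrix on the right, both with positive diagonals. They preserve the signs of the leading principal minors.
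\end{proof}

\subsection{The limit of small half-saturation.}
Let $v_0$ be the periodic function that equals $v^\flat$ on $I$ and $0$ on $(t_+,T+t_-)$.

\begin{lemma}\label{lem:limit}
Fix $m$ and $c\in\mathbb C$ with $|c|\le1/2$, and put $\bar\psi_c=\int_0^1\psi_c(sV)\,ds$. As $a_0\to0$, we have $v\to v_0$ almost everywhere, and
\[
 P_c(t)\to\psi_c(v^\flat(t))\quad\text{for }t\in(t_-,t_+),\qquad
 P_c(t)\to\bar\psi_c\quad\text{for }t\in(t_+,T+t_-).
\]
\end{lemma}

\begin{proof}
\emph{The periodic solution.}
The functions $u=\log Y\le0$ satisfy $\dot u=m-r-mv$, so they are uniformly Lipschitz. Since $\avg v=1-\bar r/m>0$ is fixed, $S=O(a_0)$ at some time, and hence $\max u\to0$. Along a subsequence, $u\to\tilde u$ uniformly and $v\to\tilde v$ weakly-$*$ in $L^\infty$. The limits are periodic and satisfy
\[
 \dot{\tilde u}=m-r-m\tilde v,\qquad \max\tilde u=0,\qquad\tilde v\ge0,\qquad\tilde u\,\tilde v=0 .
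\]
The last identity holds because $v\to0$ wherever $\tilde u<0$.

Let $u_0$ equal $0$ on $I$ and $U$ on $[t_+,T+t_-]$, extended periodically. The pair $(u_0,v_0)$ satisfies the same conditions. Therefore
\[
 \frac12\frac d{dt}(u_0-\tilde u)^2=m(u_0\tilde v+\tilde uv_0)\le0 .
\]
By periodicity, $u_0-\tilde u$ is constant. Both maxima are zero, so $\tilde u=u_0$ and $\tilde v=v_0$. The whole family thus converges.

On compact subsets of $(t_+,T+t_-)$, the concentration $S$ stays bounded below, so $v$ and $\lambda$ are $O(a_0)$ there. On any interval $I'\subset I$ of positive length, $\int_{I'}v\to\int_{I'}v^\flat>0$. Since $Y$ stays bounded below, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:kill}
 \int_{I'}\lambda\to\infty .
\end{equation}
Differentiating $v$, with $S=z(1-Y)$, gives
\begin{equation}\label{eq:v}
 \dot v=\lambda(v^\flat-v)-\frac{\dot z}z\,v(1-v).
\end{equation}
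Thus $\frac d{dt}(v-v^\flat)=-\lambda(v-v^\flat)+O(1)$, uniformly in $a_0$. For every $\eta>0$, it follows that $|v-v^\flat|(t)\le C\exp(-\int_{t-\eta}^t\lambda)+C\eta$. By \eqref{eq:kill}, $v\to v^\flat$ on $(t_-,t_+)$.

\emph{The function $P_c$.}
For $t$ in a neighborhood of $I$ on which $|v^\flat|\le1$, define
\[
 \Psi(v,t)=\int_0^1\psi_c\big(v+s(v^\flat(t)-v)\big)\,ds .
\]
Differentiating $(v^\flat-v)\Psi=\int_v^{v^\flat}\psi_c$ in $v$ shows that $(v^\flat-v)\partial_v\Psi=\Psi-\psi_c(v)$. By \eqref{eq:v}, the bounded function $E(t)=P_c(t)-\Psi(v(t),t)$ then satisfies $\dot E=\lambda E+O(1)$, uniformly in $a_0$. Integrating backwards gives, for small $\eta>0$,
\[
 |E(t)|\le C\exp\Big(-\int_t^{t+2\eta}\lambda\Big)+C\eta .
\]
For $t\in(t_-,t_+)$, this and \eqref{eq:kill} give $E(t)\to0$. Hence $P_c(t)\to\psi_c(v^\flat(t))$.

At $t=t_--\eta$, they give $\limsup|E(t)|\le C\eta$. At that time $v(t)\to0$, and $\Psi(0,t)=\bar\psi_c+O(\eta)$. Finally, $P_c$ is periodic and $\dot P_c=O(a_0)$ on compact subsets of $(t_+,T+t_-)$. So $\limsup|P_c-\bar\psi_c|\le C\eta$ at every point of that interval. Let $\eta\to0$.
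\end{proof}

\begin{proof}[Conclusion of the proof of Proposition~\ref{prop:seed}]
If $|cv|\le1/2$, then $\operatorname{Re}(1+cv)^{-1}\ge2/3$. Hence, for $|c|\le1/2$, the quantities $m_c$, $f_c$, $\dot f_c$ and $P_c$ are holomorphic in $c$ and bounded uniformly in $a_0$. By Lemma~\ref{lem:limit}, dominated convergence and $\int_0^T\dot f_c=0$,
\[
 Q(c_1,c_2)\longrightarrow Q_0(c_1,c_2)=\int_I\big(\psi_{c_1}(v^\flat)-\bar\psi_{c_1}\big)\,\dot f_{c_2}\,dt
 \qquad\text{as }a_0\to0 .
\]
On the right, $m_{c_2}$ and $f_{c_2}$ are computed from \eqref{eq:muc} with $v=v_0$. By Cauchy's formula, the Taylor coefficients converge as well.

Since $0\le v_0\le V$, the function $Q_0$ extends holomorphically to $|c_1|,|c_2|\le1/(2V)$. Put $c_j=\gamma_j/V$ with $|\gamma_j|\le1/2$, and let $m\downarrow\bar r$. As $v_0$ vanishes outside $I$, we have $m_{c_2}=\bar r+O(|I|)$. We also have $f_{c_2}=1+O(|I|)$ on $I$. By \eqref{eq:linear},
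\[
 \dot f_{c_2}(t_+-s|I|)\to\bar r\big((1+\gamma_2s)^{-1}-1\big)
\]
uniformly in $s$ and $\gamma_2$. It follows that, uniformly in $\gamma_1$ and $\gamma_2$,
\[
 \frac{Q_0(\gamma_1/V,\gamma_2/V)}{\bar r\,|I|}\longrightarrow
 \Cov\big((1+\gamma_1s)^{-2},(1+\gamma_2s)^{-1}\big)
 =\sum_{i,j\ge1}(-1)^{i+j}(i+1)\Cov(s^i,s^j)\,\gamma_1^i\gamma_2^j ,
\]
where $s$ is uniformly distributed on $[0,1]$.

The matrix $(\Cov(s^i,s^j))_{1\le i,j<n}$ is positive definite, because a nonconstant polynomial in $s$ has positive variance. The factors $(-1)^{i+j}(i+1)$ do not change the signs of its leading principal minors. So the limit is good.

Goodness is an open condition on finitely many coefficients, and it is invariant under positive rescaling of the function and of its variables. We may therefore fix $m>\bar r$ so that $Q_0$ is good, and then fix $a_0$ so small that $Q$ is good. Lemma~\ref{lem:Q} completes the proof.
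\end{proof}

\end{document}
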